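\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\lm}{\lambda}
\newcommand{\dt}{\delta}
\newcommand{\D}{\Delta}
\newcommand{\p}{\partial}
\newcommand{\ii}{\infty}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Profiles and optimal Harnack type inequalities]
{Blow up at a regularized singular source:\\ profiles for all exponents and optimal Harnack type inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Onsager's theory of Euler flows with a fixed vortex leads to a Liouville equation with weight $(\ep_n^2+|x|^2)^{\al_n}$. Under a bound on the boundary oscillation, Bartolucci, Cosentino and Wu described its blow up for $\al=\lim\al_n<1$, and in part at the threshold $\al=1$. We find the limiting masses and a global profile formula, with bounded error, for every $\al>0$, and we show that each alternative in the classification occurs. At the threshold this gives the missing profiles with mass $8\pi$ and $16\pi$, and excludes two bubbles collapsing at different rates. We also find the optimal upper bound for $\inf v$ in terms of $\sup v$, up to an additive constant, with no condition on the boundary values or on the mass. For $\al=1$ it reads $2\log\sup v+\inf v\leq C$.
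\end{abstract}

\maketitle

\section{Introduction}

In Onsager's mean field theory of planar Euler flows, a fixed counter-rotating vortex with a core of size $\ep_n$ leads (\cite{BCW1}) to the equation
\begin{equation}\label{eq}
-\D v_n=\rho_n:=h_n^{2\al_n}K_ne^{v_n}\quad\text{in }B_1,\qquad h_n(x)=(\ep_n^2+|x|^2)^{\frac12},
\end{equation}
where $v_n\in C^2(B_1)\cap C(\overline B_1)$, the coefficient $K_n\in C^1(\overline B_1)$ satisfies
\begin{equation}\label{K}
0<a\leq K_n\leq b,\qquad |\nabla K_n|\leq A,
\end{equation}
and
\begin{equation}\label{par}
\ep_n\to0^+,\qquad \al_n\to\al\in(0,+\ii),\qquad \lm_n:=\int_{B_1}\rho_n\to\lm_\ii<+\ii.
\end{equation}
We consider sequences which blow up at the origin only,
\begin{equation}\label{blow}
v_n(x_n)=\max_{\overline B_1}v_n\to+\ii,\qquad \sup_{B_1\setminus B_r}v_n\leq C_r\quad\text{for all }r\in(0,1),
\end{equation}
and whose boundary oscillation is bounded,
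\begin{equation}\label{osc}
\max_{\p B_1}v_n-\min_{\p B_1}v_n\leq\Lambda.
\end{equation}
Subsequences are not relabeled, and we set
$$
\beta=\lim_{r\to0}\lim_{n\to\ii}\int_{B_r}\rho_n,\qquad \dt_n^{2(1+\al_n)}=e^{-v_n(x_n)}.
$$
We identify $\R^2$ with $\mathbb C$. We write $X\asymp Y$ if $X/Y$ lies between two positive constants, and $X_n\ll Y_n$ if $X_n/Y_n\to0$.

\begin{remark}
In the vortex model $\al_n=\frac{\sigma}{4\pi}\lm_n$ for a fixed $\sigma>0$. We will not need this relation. In \cite{BCW1,BCW2} the functions $K_n$ are nonnegative and converge in $C^1$. As observed there, blow up forces the limit to be positive at $0$, so that \eqref{K} holds on a smaller disc.
\end{remark}

For $\ep_n=0$ the mass concentrates and $\beta=8\pi(1+\al)$, see \cite{bt}. For $\ep_n>0$ and $\al<1$, Bartolucci, Cosentino and Wu \cite{BCW1} found that concentration persists while quantization is lost, and they obtained the profile of $v_n$ up to a bounded error. For $\al>1$ even concentration may fail, as shown by Lee, Lin, Tarantello and Yang \cite{llty}.

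The threshold $\al=1$ is the subject of \cite{BCW2}. Assuming $\al_n\leq1$, Theorem 1.3 of that paper separates the cases $\lm_\ii=8\pi$, $\lm_\ii\in(8\pi,16\pi)$ and $\lm_\ii=16\pi$, and gives the profile in the second one. The other two profiles are left open. So is the question whether, for $\lm_\ii=16\pi$, two bubbles can approach the origin at different rates. The obstruction is that outside a bubble of mass $8\pi$ the density decays only like $|x|^{-2}$, so that the argument of \cite{ls}, based on a ``Sup+CInf'' inequality, does not control the mass in the neck.

Our aim is to answer these questions and to treat all $\al>0$ at once. In place of a Harnack type inequality we use the function
\begin{equation}\label{U}
U_n(t)=\frac1{2\pi}\int_0^{2\pi}v_n(e^{t+i\vartheta})\,d\vartheta+2(1+\al_n)t.
\end{equation}
It satisfies $U_n''\leq-ae^{U_n}$. This inequality alone bounds the mass in a neck and its logarithmic moment, however flat $U_n$ may be (Lemma \ref{ode}). We define
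$$
r_n:=\text{the maximum point of }r\mapsto U_n(\log r)\text{ on }[\ep_n,1].
$$
A sequence of points $p_n$ is called a \emph{peak}, of \emph{width} $\mu_n=\rho_n(p_n)^{-1/2}$, if $\mu_n\ll h_n(p_n)$ and, for some $c>0$,
$$
\rho_n(x)\asymp\mu_n^2(\mu_n+|x-p_n|)^{-4}\qquad\text{for }|x-p_n|\leq c\,h_n(p_n).
$$
Finally, $\mathcal M_\al$ denotes the set of finite masses $\int_{\R^2}(1+|z|^2)^\al e^w$ of solutions of
\begin{equation}\label{planar}
-\D w=(1+|z|^2)^\al e^w\quad\text{in }\R^2.
\end{equation}

\begin{theorem}\label{main}
Let $v_n$ satisfy \eqref{eq}--\eqref{osc}. Along a subsequence there are $N\geq0$ peaks $x_{n,i}$, of widths $\mu_{n,i}$, such that, uniformly in $B_1$,
\begin{equation}\label{profile}
v_n(x)=\inf_{B_1}v_n-4\sum_{i=1}^N\log\big(\mu_{n,i}+|x-x_{n,i}|\big)-\frac{\lm_n-8\pi N}{2\pi}\log\big(r_n+|x|\big)+O(1).
\end{equation}
For some $m\in\{0,\dots,N\}$, the points $x_{n,i}/\ep_n$ with $i\leq m$ converge to distinct points $q_i$ satisfying
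\begin{equation}\label{balance}
\frac{\al\,\overline{q_i}}{1+|q_i|^2}=\sum_{j\leq m,\ j\neq i}\frac{2}{q_i-q_j},
\end{equation}
and one of the following alternatives holds.
\begin{itemize}
\item[(I)] $N=m$, $\ 1\leq m<1+\al$ and $\beta=8\pi m$.
\item[(II)] $\kappa:=1+\al-2m>0$, $\ \ep_n\ll r_n\ll1$ and $\beta=8\pi(1+\al-m)$. Moreover, either
\begin{itemize}
\item[(a)] $N=m$, and $r_n^2\rho_n(r_nz)\to|z|^{2\kappa-2}e^{W(z)}$ locally uniformly in $\R^2\setminus\{0\}$, with $W$ as in \eqref{PT} below; or
\item[(b)] $\kappa\in\N$, $N=m+\kappa$, and the points $x_{n,i}/r_n$ with $i>m$ converge to the $\kappa$ roots of $z^\kappa=\zeta$, for some $\zeta\neq0$.
\end{itemize}
\item[(III)] $N=0$, $r_n\asymp\ep_n$, and $\ep_n^2\rho_n(\ep_nz)\to(1+|z|^2)^\al e^{w(z)}$ locally uniformly, where $w$ solves \eqref{planar} and has mass $\beta\in\mathcal M_\al$.
\end{itemize}
The widths with $i\leq m$ are mutually comparable, and so are those with $i>m$. Except possibly in case {\rm(I)} with $2m<1+\al$, we have $\inf_{B_1}v_n\to-\ii$ and $\lm_\ii=\beta$.
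\end{theorem}

Case (II) with $m\geq1$ is a tower of bubbles, which is possible only above the threshold. For collapsing Dirac sources, the analogue of case (I) is studied in \cite{llty,lly,T}. The polygons in (II-b) are those of the non simple blow up of \cite{KL,bt2}. Our labels are not the same as those of \cite{BCW1,BCW2}.

At the threshold we obtain the following completion of \cite[Theorem 1.3]{BCW2}. No sign condition on $\al_n-1$ is required. In the vortex model the three cases correspond to $\sigma=\frac12$, $\sigma\in(\frac14,\frac12)$ and $\sigma=\frac14$.

\begin{theorem}\label{threshold}
Let $v_n$ satisfy \eqref{eq}--\eqref{osc} with $\al=1$, and put $\mu_n=\rho_n(x_n)^{-1/2}$. Then $\beta=\lm_\ii\in[8\pi,16\pi]$ and, along a subsequence, the following estimates hold uniformly in $B_1$.
\begin{itemize}
\item[(i)] If $\lm_\ii=8\pi$, then $\dt_n+|x_n|\ll\ep_n$ and
\begin{equation}\label{p8}
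v_n(x)=v_n(x_n)-4\log\Big(1+\frac{|x-x_n|}{\mu_n}\Big)-\frac{\lm_n-8\pi}{2\pi}\log\Big(1+\frac{|x|}{r_n}\Big)+O(1).
\end{equation}
If in addition $\al_n\leq1$, then $\lm_n=8\pi+O(\mu_n/\ep_n)$ and
\begin{equation}\label{p8s}
v_n(x)=v_n(x_n)-\frac{\lm_n}{2\pi}\log\Big(1+\frac{|x-x_n|}{\mu_n}\Big)+O(1).
\end{equation}
\item[(ii)] If $8\pi<\lm_\ii<16\pi$, then $|x_n|\ll\dt_n\asymp\ep_n$ and
\begin{equation}\label{pslow}
v_n(x)=v_n(x_n)-\frac{\lm_n}{2\pi}\log\Big(1+\frac{|x|}{\dt_n}\Big)+O(1).
\end{equation}
\item[(iii)] If $\lm_\ii=16\pi$, there are two possibilities. Either $\ep_n\ll\dt_n$, $|x_n|\leq C\dt_n$ and \eqref{pslow} holds; or $\ep_n+\dt_n\ll|x_n|$, there are two peaks $x_n$ and $x_n'=-x_n+o(|x_n|)$ of comparable widths, and
\begin{equation}\label{p16}
\begin{split}
v_n(x)=v_n(x_n)&-4\log\Big(1+\frac{|x-x_n|\,|x-x_n'|}{\mu_n|x_n|}\Big)\\
&-\frac{\lm_n-16\pi}{2\pi}\log\Big(1+\frac{|x|}{|x_n|}\Big)+O(1).
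\end{split}
\end{equation}
\end{itemize}
\end{theorem}

No alternative can be removed from Theorem \ref{main}, and the hypothesis \eqref{osc} cannot be dropped.

\begin{theorem}\label{exist}
Let $\al>0$. Each of the alternatives {\rm(I)}, {\rm(II-a)}, {\rm(II-b)}, with each value of $m$ allowed in Theorem \ref{main}, and {\rm(III)} with each $\beta\in\mathcal M_\al$, occurs for a sequence with $\al_n\equiv\al$ and $K_n\to1$ in $C^1(\overline B_1)$. In case {\rm(I)} with $2m<1+\al$, both $\lm_\ii=\beta$ and $\lm_\ii>\beta$ occur.

If \eqref{osc} is omitted, then for $\al=1$ every positive multiple of $8\pi$ occurs as $\beta=\lm_\ii$.
\end{theorem}

Thus two bubbles cannot collapse at different rates when $\al=1$. They can when $\al=2$, again with mass $16\pi$: this is (II-b) with $m=\kappa=1$.

Two limitations should be noted. First, our examples satisfy the relation of the vortex model with a convergent sequence $\sigma_n=4\pi\al/\lm_n$ in place of a fixed $\sigma$. Second, we do not compute $\mathcal M_\al$. By \cite[Proposition 2.1]{llty} it equals $(8\pi,8\pi(1+\al))$ for $\al\leq1$, and it is the interval of radial masses for $1<\al\leq2$.

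\medskip

We turn to Harnack type inequalities. For $0<\al<1$ it is proved in \cite{BCW0} that $\sup v+C_1\inf v\leq C$ for every $C_1>\frac{1+\al}{1-\al}$. The endpoint inequality $\frac{1-\al}{1+\al}\sup v+\inf v\leq C$ is obtained for $\al\leq1$ in \cite[Corollary 1.2]{BCW2}, under \eqref{osc} and a bound on the mass. For $\al=1$ it only says that $\inf v\leq C$. We show that both assumptions can be removed, and that the endpoint inequality can be improved by an unbounded term. For $M\geq2$ let
$$
\Phi_\al(M)=\begin{cases}
\dfrac{1-\al}{1+\al}\,M+\dfrac{2\al}{1+\al}\log Q_\al(M),&\al\leq1,\\[3mm]
-2\log\Big(\al-1+\dfrac1M\Big),&\al>1,
\end{cases}
$$
where
$$
Q_\al(M)=M\log M+\frac{M^2}{1+(1-\al)M}.
$$

\begin{theorem}\label{harnack}
Let $0<\al_*\leq\al\leq\al^*$ and $0<\ep\leq1$, and let $K$ satisfy \eqref{K}. There is $C=C(\al_*,\al^*,a,b,A)$ such that every solution $v\in C^2(B_1)$ of $-\D v=(\ep^2+|x|^2)^\al Ke^v$ satisfies
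\begin{equation}\label{H1}
\Phi_\al(M)+\inf_{B_1}v\leq C,\qquad M:=\max\Big\{2,\ \sup_{B_{1/2}}v\Big\},
\end{equation}
and
\begin{equation}\label{H2}
\sup_{x\in B_{1/2}}\Big(v(x)+2\al\log(\ep^2+|x|^2)\Big)+\inf_{B_1}v\leq C.
\end{equation}
Conversely, for every $\al\in[\al_*,\al^*]$ and every $M\geq M_0(\al_*,\al^*)$ there are $\ep\in(0,1)$ and a radial solution, with $K\equiv1$ and $\max v=M$, for which both left hand sides are at least $-C$.
\end{theorem}

For a fixed exponent and $M$ large, the optimal inequality \eqref{H1} is therefore
\begin{align*}
\tfrac{1-\al}{1+\al}M+\tfrac{2\al}{1+\al}\big(\log M+\log\log M\big)+\inf_{B_1}v&\leq C&&\text{if }0<\al<1,\\
2\log M+\inf_{B_1}v&\leq C&&\text{if }\al=1.
\end{align*}
Together, \eqref{H1} and \eqref{H2} contain the three inequalities of \cite[Theorem 5.1]{BCW2}. For the pure cone $\ep=0$, Bartolucci and Cosentino \cite{BC} have recently proved $\sup v+\inf v\leq C$ without boundary conditions. That inequality is not uniform in $\ep>0$, and it does not follow from ours. As in \cite{CL,BC}, we use Green's formula to recover control of the mass and of the oscillation at small scales.

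\medskip

Section \ref{sec2} collects known results and two elementary lemmas. In section \ref{sec3} we determine the scales which carry mass, and in section \ref{sec4} we prove Theorems \ref{main} and \ref{threshold}. Section \ref{sec5} is devoted to the Harnack type inequalities. Theorem \ref{exist} is proved in section \ref{sec6}, using a construction given in the Appendix.

\section{Blow up analysis: preliminary results}\label{sec2}

The letters $c,C$ denote positive constants independent of $n$.

\begin{theorem}[Regular blow up (\cite{bm}, \cite{yy})]\label{BML}
Let $-\D w_n=f_n=V_ne^{w_n}$ on open sets exhausting a domain $\Omega\subset\R^2$, with $\log V_n$ bounded in $C^1_{\rm loc}(\Omega)$ and $\int f_n\leq C$. Along a subsequence, either $w_n$ converges in $C^1_{\rm loc}(\Omega)$, or there is a finite, possibly empty, set $S\subset\Omega$ such that $w_n\to-\ii$ locally uniformly in $\Omega\setminus S$ and $f_n$ concentrates a mass at least $4\pi$ at each point of $S$.

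In the second case let $D\Subset\Omega$ be a disc centered at $q\in S$, with $\overline D\cap S=\{q\}$, and assume that $w_n$ has bounded oscillation on $\p D$. Let $q_n$ be a maximum point of $w_n$ in $\overline D$ and $s_n=f_n(q_n)^{-1/2}$. Then $q_n\to q$, $s_n\to0$ and
\begin{equation}\label{Li}
\gamma_n:=\int_Df_n\to8\pi,\qquad f_n(z)\asymp\frac{s_n^2}{(s_n+|z-q_n|)^4}\quad\text{in }\overline D.
\end{equation}
\end{theorem}

\begin{theorem}[Entire solutions (\cite{cl1,cl2,pt}; see also {\cite[Lemma 8.1]{BCW2}})]\label{entire}
\hfill

{\rm(i)} For $\kappa>0$, the locally bounded solutions of $-\D W=|z|^{2\kappa-2}e^W$ in $\R^2$ with finite mass are
\begin{equation}\label{PT}
W(z)=\log\frac{8\kappa^2p^2}{(1+|pz^\kappa-\zeta|^2)^2},\qquad p>0,\quad \zeta\in\mathbb C,\quad\zeta=0\text{ if }\kappa\notin\N.
\end{equation}
Their mass is $8\pi\kappa$.

{\rm(ii)} For $\al>0$, a solution of \eqref{planar} with finite mass $\beta_0$ satisfies $w=-\frac{\beta_0}{2\pi}\log(1+|z|)+O(1)$ and $\max\{8\pi,4\pi(1+\al)\}<\beta_0<8\pi(1+\al)$.
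\end{theorem}

We will also use the inequality of \cite{bls}: if $-\D w=Ve^w$ in $B_r$, then $w(0)+\inf_{B_r}w\leq C$, where $C$ depends only on $r$ and on a bound for $\|\log V\|_{C^1}$.

The next lemma records the Pohozaev identities in a convenient form.

\begin{lemma}\label{poh}
In the situation of \eqref{Li}, assume that $\nabla w_n$ is bounded on $\p D$, and let
$$
G_n(z)=\log f_n(z)+\frac1{2\pi}\int_D\log|z-\xi|\,f_n(\xi)\,d\xi.
$$
Then $\nabla G_n$ is bounded in $D$, and
\begin{equation}\label{P}
\int_Df_n\nabla G_n=O(s_n^2),\qquad
\frac{\gamma_n(\gamma_n-8\pi)}{4\pi}=\int_Df_n\,(z-q_n)\cdot\nabla G_n+O(s_n^2).
\end{equation}
In particular $\gamma_n=8\pi+O(s_n)$.
\end{lemma}

\begin{proof}
The function $G_n-\log V_n$ is harmonic in $D$. Its gradient is bounded on $\p D$, hence in $D$. We have
$$
\nabla f_n(z)=f_n(z)\nabla G_n(z)-\frac{f_n(z)}{2\pi}\int_D\frac{z-\xi}{|z-\xi|^2}f_n(\xi)\,d\xi.
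$$
Integrate this identity, and its scalar product with $z-q_n$, over $D$. After symmetrizing in $(z,\xi)$, the last term gives $0$ and $-\gamma_n^2/4\pi$ respectively. Since $f_n=O(s_n^2)$ on $\p D$, the left hand side gives $O(s_n^2)$ and $-2\gamma_n+O(s_n^2)$. This proves \eqref{P}. The last assertion follows from $\int_D|z-q_n|f_n=O(s_n)$.
\end{proof}

For any solution of \eqref{eq}, \eqref{K} put $\lm_n(r)=\int_{B_r}\rho_n$. The divergence theorem and Jensen's inequality give
\begin{equation}\label{Uode}
U_n'(t)=2(1+\al_n)-\frac{\lm_n(e^t)}{2\pi},\qquad U_n''\leq-ae^{U_n}.
\end{equation}
Maximizing a function of this kind is a device which goes back to \cite{S}. We need the following quantitative statement.

\begin{lemma}\label{ode}
Let $U$ be continuous on a compact interval $J$, with $U''\leq-ae^U$ in its interior, and let $t_*$ be its maximum point. There is $C=C(a)$ such that
$$
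\int_Je^U\leq Ce^{U(t_*)/2},\qquad \int_J|t-t_*|\,e^{U}\leq C,\qquad \max_{t\in J}|t-t_*|\,e^{U(t)/2}\leq C.
$$
\end{lemma}

\begin{proof}
Let $k=e^{U(t_*)/2}$ and, for either sign, $Y(u)=U(t_*)-U(t_*\pm u/k)$, $u\geq0$. Then $Y$ is convex and nondecreasing, $Y(0)=0$ and $Y''\geq ae^{-Y}$. If $Y(1)$ is defined, then $Y(1)\geq\frac a2e^{-Y(1)}$, so that $Y(1)\geq c=c(a)$. By convexity $Y(u)\geq c(u-1)$ wherever $Y$ is defined. Hence $e^{U(t)}\leq Ck^2e^{-ck|t-t_*|}$, which gives the three bounds.
\end{proof}

\section{Bubbling scales and necks}\label{sec3}

In this section and the next we assume \eqref{eq}--\eqref{osc}. Adding a bounded constant to $v_n$, we normalize $K_n(0)=1$. Let $c_n=\inf_{B_1}v_n=\min_{\p B_1}v_n$, which is bounded from above. The function $v_n-c_n+\frac1{2\pi}\int_{B_1}\log|\cdot-y|\,\rho_n(y)\,dy$ is harmonic, and it is bounded on $\p B_1$ by \eqref{blow} and \eqref{osc}. Therefore
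\begin{align}
v_n(x)&=c_n-\frac1{2\pi}\int_{B_1}\log|x-y|\,\rho_n(y)\,dy+O(1)&&\text{in }B_1,\label{green}\\
\nabla v_n(x)&=-\frac1{2\pi}\int_{B_1}\frac{x-y}{|x-y|^2}\,\rho_n(y)\,dy+O(1)&&\text{in }B_{1/2}.\label{grad}
\end{align}
In particular $v_n=c_n+O(1)$ outside any fixed neighborhood of the origin.

Given $\tau_n\to0^+$, we set
\begin{equation}\label{resc}
w_n(z)=v_n(\tau_nz)+2(1+\al_n)\log\tau_n,\qquad f_n(z)=\tau_n^2\rho_n(\tau_nz)=V_n(z)e^{w_n(z)}.
\end{equation}
By \eqref{grad}, locally uniformly in $\R^2$,
\begin{equation}\label{gradw}
\nabla w_n(z)=-\frac1{2\pi}\int\frac{z-\xi}{|z-\xi|^2}f_n(\xi)\,d\xi+O(\tau_n).
\end{equation}
Theorem \ref{BML} applies, with $V_n\to V$ in $C^1_{\rm loc}(\Omega)$, in two situations:
\begin{itemize}
\item at the \emph{core scale} $\tau_n=\ep_n$, where $\Omega=\R^2$ and $V=(1+|z|^2)^\al$;
\item at an \emph{outer scale} $\ep_n\ll\tau_n\ll1$, where $\Omega=\R^2\setminus\{0\}$ and $V=|z|^{2\al}$. Here we denote by $\beta_-$ the mass at $0$ of the weak limit of $f_n$.
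\end{itemize}
Suppose that $S=\{q_1,\dots,q_k\}$ is not empty. By \eqref{gradw}, $\nabla w_n$ is locally bounded in $\Omega\setminus S$, so \eqref{Li} and Lemma \ref{poh} hold at each $q_i$. Thus each $q_i$ corresponds to a peak of $v_n$. We compute the limit of $\nabla G_n$ from \eqref{gradw}, noting that the region $|\xi|>R$ contributes $O(1/R)$. The first identity in \eqref{P} then gives
\begin{equation}\label{bal}
\nabla\log V(q_i)=4\sum_{j\neq i}\frac{q_i-q_j}{|q_i-q_j|^2}+\frac{\beta_-}{2\pi}\frac{q_i}{|q_i|^2},
\end{equation}
where the last term is absent at the core scale.

\begin{lemma}[The core]\label{core}
Let $\tau_n=\ep_n$ and $\beta_0=\lim_{R\to\ii}\lim_{n\to\ii}\lm_n(R\ep_n)$. Along a subsequence, either $w_n$ converges to a solution of \eqref{planar} of mass $\beta_0>4\pi(1+\al)$, or $S$ consists of $m$ points satisfying \eqref{balance}, with $0\leq m<1+\al$ and $\beta_0=8\pi m$.
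\end{lemma}

\begin{proof}
In the first case use Theorem \ref{entire}. In the second, \eqref{balance} is the complex conjugate of \eqref{bal}. Multiplying it by $q_i$ and summing, we get $m(m-1)=\al\sum_i\frac{|q_i|^2}{1+|q_i|^2}$. If $m\geq1$, the right hand side is less than $\al m$.
\end{proof}

An outer scale, possibly defined only along a subsequence, is called \emph{active} if
$$
\liminf_{n\to\ii}\ \max_{|x|=\tau_n}|x|^2\rho_n(x)>0.
$$

\begin{lemma}[Uniqueness of the active scale]\label{active}
Let $\tau_n$ be active and $\kappa=1+\al-\frac{\beta_-}{4\pi}$. Then $\kappa>0$ and, along a subsequence, one of the following holds:
\begin{itemize}
\item[(a)] $f_n\to|z|^{2\kappa-2}e^W$ locally uniformly in $\R^2\setminus\{0\}$, with $W$ as in \eqref{PT};
\item[(b)] $\kappa\in\N$ and $S=\{z^\kappa=\zeta\}$ for some $\zeta\neq0$.
\end{itemize}
In both cases $\lim_{R\to\ii}\lim_{n\to\ii}\lm_n(R\tau_n)=\beta_-+8\pi\kappa$ and $\tau_n\asymp r_n$.
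\end{lemma}

\begin{proof}
Suppose first that $w_n\to w$ in $C^1_{\rm loc}(\R^2\setminus\{0\})$. Let $W=w+\frac{\beta_-}{2\pi}\log|z|$, so that $f_n\to f=|z|^{2\kappa-2}e^W\in L^1(\R^2)$. Passing to the limit in \eqref{gradw}, we see that in $B_1\setminus\{0\}$ the function $W$ is the sum of $-\frac1{2\pi}\int_{B_1}\log|z-\xi|f(\xi)\,d\xi$ and of a function harmonic in $B_1$. Hence $W$ is bounded from below near $0$, and the integrability of $f$ forces $\kappa>0$. By \cite{bm} all powers of $e^W$ are locally integrable. So $f\in L^q_{\rm loc}$ for some $q>1$, and $W$ is locally bounded. Theorem \ref{entire} gives (a).

Otherwise $S=\{q_1,\dots,q_k\}$, and $k\geq1$ because $\tau_n$ is active. Let $P(z)=\prod_j(z-q_j)$. Then \eqref{bal} reads
$$
\frac{\kappa-1}{q_i}=\sum_{j\neq i}\frac2{q_i-q_j}=\frac{P''(q_i)}{P'(q_i)}.
$$
As in Stieltjes' classical argument, the polynomial $zP''-(\kappa-1)P'$ has $k$ zeros and degree less than $k$, so it vanishes. Comparing coefficients gives $\kappa=k$ and $P=z^k-\zeta$, which is (b).

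In both cases the limit of $f_n$ has mass $8\pi\kappa$ in $\R^2\setminus\{0\}$. Since
$$
\beta_-=4\pi(1+\al-\kappa),\qquad\beta_-+8\pi\kappa=4\pi(1+\al+\kappa),
$$
it follows from \eqref{Uode} that $U_n'(\log(\tau_n/R))>0>U_n'(\log(R\tau_n))$ for some fixed $R$ and all large $n$. By concavity $\tau_n/R<r_n<R\tau_n$.
\end{proof}

We now fix a subsequence along which Lemma \ref{core} holds and for which either there is an active scale as in Lemma \ref{active}, or no further subsequence has an active scale. In the first case, after a bounded dilation, we may take $\tau_n=r_n$ in the conclusions of Lemma \ref{active}. Define the neck region
$$
\mathcal N_{n,R}=\{R\ep_n\leq|x|\leq1/R\},
$$
from which we remove the annulus $\{r_n/R<|x|<Rr_n\}$ if there is an active scale. Then
\begin{equation}\label{small}
\lim_{R\to\ii}\limsup_{n\to\ii}\ \sup_{\mathcal N_{n,R}}|x|^2\rho_n=0.
\end{equation}
Indeed, otherwise a diagonal argument yields an active scale, which in the first case satisfies $|\log(\tau_n/r_n)|\to\ii$. This contradicts either Lemma \ref{active} or our choice of the subsequence.

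Let $x_{n,1},\dots,x_{n,N}$ be the peaks found at the core scale, followed by those found at the active scale. Let $\tau_{n,i}\in\{\ep_n,r_n\}$ be the scale of $x_{n,i}$, let $\mu_{n,i}$ be its width, and put $s_{n,i}=\mu_{n,i}/\tau_{n,i}$. Let $D_{n,i}$ be the dilation by $\tau_{n,i}$ of a small fixed disc centered at the corresponding point of $S$. Finally, set
$$
E_n=B_1\setminus\bigcup_iD_{n,i},\qquad\ell_n(x)=\max\{\ep_n,|x|\}.
$$

\begin{lemma}\label{compare}
We have
\begin{equation}\label{comp}
\ell_n^2\rho_n\asymp e^{U_n(\log\ell_n)}\leq C\quad\text{in }E_n,\qquad\qquad e^{U_n(\log\tau_{n,i})}\asymp s_{n,i}^2.
\end{equation}
\end{lemma}

\begin{proof}
The first relation means that $v_n(x)$ differs by $O(1)$ from its mean on the circle of radius $\ell_n(x)$. Fix $R$ so large that, for large $n$, the set $\mathcal N_{n,R}$ does not meet the discs $D_{n,i}$, and $|x|^2\rho_n\leq1$ on it.

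If $x\in\mathcal N_{n,2R}$, then $B_{|x|/2}(x)\subset\mathcal N_{n,R}$, and \eqref{grad} gives $|\nabla v_n(x)|\leq C/|x|$. So $v_n$ has bounded oscillation on the circles in $\mathcal N_{n,2R}$. For $|x|\geq\frac1{2R}$ we have $v_n=c_n+O(1)$. The claim follows in these two regions.

There remain the disc $B_{2R\ep_n}$ and possibly the annulus $\frac{r_n}{2R}\leq|x|\leq2Rr_n$. On each of them we use \eqref{resc}. The gradient of $w_n$ is locally bounded in the connected set $\Omega\setminus S$, where $S=\emptyset$ if $w_n$ converges. Together with \eqref{Li}, this gives constants $k_n\leq C$ such that
$$
w_n(z)=k_n-4\sum_i\log\Big(s_{n,i}+\Big|z-\frac{x_{n,i}}{\tau_n}\Big|\Big)+O(1),\qquad k_n=2\log s_{n,i}+O(1),
$$
where $i$ runs over the peaks of that scale. Each logarithm in the sum is bounded outside its disc, and has bounded mean on the circles $|z|=r\asymp1$. This proves both relations.
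\end{proof}

\begin{lemma}[The necks]\label{neck}
We have $\lim_{R\to\ii}\limsup_{n\to\ii}\int_{\mathcal N_{n,R}}\rho_n=0$. Moreover,
\begin{equation}\label{moment}
\int_{E_n}\Big|\log\frac{\ell_n}{r_n}\Big|\,\rho_n\leq C,\qquad\Big|\log\frac{\tau_{n,i}}{r_n}\Big|\leq\frac C{s_{n,i}}.
\end{equation}
\end{lemma}

\begin{proof}
The set $\mathcal N_{n,R}$ corresponds to at most two intervals $J$ in the variable $t=\log|x|$. By \eqref{comp} and Lemma \ref{ode}, each of them carries a mass at most
$$
C\int_Je^{U_n}\leq C\max_Je^{U_n/2}\leq C\sup_{\mathcal N_{n,R}}(|x|^2\rho_n)^{1/2},
$$
with $C$ independent of $R$. The first assertion follows from \eqref{small}.

Next apply Lemma \ref{ode} on $[\log\ep_n,0]$, where $t_*=\log r_n$. By \eqref{comp}, the integral in \eqref{moment} is at most
$$
C\int_{\log\ep_n}^0|t-t_*|e^{U_n}\,dt+C\,|\log\ep_n-t_*|\,e^{U_n(\log\ep_n)}\leq C.
$$
The last bound of Lemma \ref{ode}, at $t=\log\tau_{n,i}$, gives the second inequality.
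\end{proof}

\section{The proof of Theorems \ref{main} and \ref{threshold}}\label{sec4}

\begin{proof}[The proof of Theorem \ref{main}]
We start with an elementary estimate. Let $e,r>0$ and $\ell(y)=\max\{e,|y|\}$, and let $0\leq f\leq C\ell^{-2}$ with $\int f\leq C$. Then, for all $x$,
\begin{equation}\label{pot}
\int\Big|\log\frac{|x-y|}{r+|x|}\Big|f(y)\,dy\leq C+\int\Big|\log\frac{\ell}{r}\Big|f.
\end{equation}
To see this, write
$$
\frac{|x-y|}{r+|x|}=\frac{|x-y|}{\ell(y)+|x|}\cdot\frac{\ell(y)+|x|}{r+|x|}.
$$
The logarithm of the second factor is at most $|\log(\ell(y)/r)|$ in modulus. The first factor lies in $[\frac15,1]$ unless $|x-y|<\ell(x)/2$. On that disc $\ell(y)\asymp\ell(x)$ and $f\leq C\ell(x)^{-2}$, so its contribution is bounded.

We apply \eqref{pot} to the restriction of $\rho_n$ to $E_n$, with $e=\ep_n$ and $r=r_n$, using \eqref{comp} and \eqref{moment}. We also apply it to the restriction of $\rho_n$ to $D_{n,i}$, with the origin moved to $x_{n,i}$ and $e=r=\mu_{n,i}$, using \eqref{Li}. With $\gamma_{n,i}=\int_{D_{n,i}}\rho_n$, formula \eqref{green} becomes
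$$
v_n(x)=c_n-\frac{\lm_n}{2\pi}\log(r_n+|x|)-\sum_{i=1}^N\frac{\gamma_{n,i}}{2\pi}\log\frac{\mu_{n,i}+|x-x_{n,i}|}{r_n+|x|}+O(1).
$$
Since $|x_{n,i}|\leq C\tau_{n,i}$, we obtain from \eqref{moment} that
\begin{equation}\label{ratio}
\Big|\log\frac{\mu_{n,i}+|x-x_{n,i}|}{r_n+|x|}\Big|\leq C+\log\frac1{s_{n,i}}+\Big|\log\frac{\tau_{n,i}}{r_n}\Big|\leq\frac C{s_{n,i}}.
\end{equation}
By Lemma \ref{poh}, $\gamma_{n,i}=8\pi+O(s_{n,i})$. Hence $\gamma_{n,i}$ can be replaced by $8\pi$, and this is \eqref{profile}. Peaks of the same scale have comparable widths by \eqref{comp}.

We come to the alternatives. By Lemma \ref{neck} the necks carry no mass.

Suppose that there is an active scale. Then $\beta_0=\beta_-<4\pi(1+\al)$ and $\beta=\beta_0+8\pi\kappa$. By Lemma \ref{core}, $\beta_0=8\pi m$, so that $\kappa=1+\al-2m$. This is case (II).

Suppose that there is none, so that $\beta=\beta_0$. If $w_n$ converges at the core scale, then $\beta_0>4\pi(1+\al)$, and \eqref{Uode} gives $r_n\asymp\ep_n$. This is case (III). Otherwise $N=m$ and $\beta=8\pi m$. If $m$ were $0$, then \eqref{Uode} would give $r_n\asymp1$, and \eqref{profile} would give $v_n\leq C$, against \eqref{blow}. So we are in case (I).

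Finally, if $c_n\to-\ii$, then $\rho_n\to0$ uniformly away from the origin and $\lm_\ii=\beta$. If $c_n$ is bounded along a subsequence, then along it $\liminf v_n(x)\geq-\frac\beta{2\pi}\log|x|-C$ by \eqref{green}. By Fatou's lemma $|x|^{2\al-\beta/2\pi}$ is integrable in $B_1$, that is, $\beta<4\pi(1+\al)$. This is possible only in case (I) with $2m<1+\al$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{threshold}]
For $\al=1$, Theorem \ref{main} gives $\lm_\ii=\beta$ and leaves three possibilities. Case (I) has $m=1$, $q_1=0$ and $\beta=8\pi$. Case (II) has $m=0$, $\kappa=2$ and $\beta=16\pi$. Case (III) has $8\pi<\beta<16\pi$.

In cases (I) and (II-b) we have $\lm_n-8\pi N\to0$. By \eqref{profile}, $v_n-v_n(x_{n,1})\to-\ii$ uniformly in $E_n$. So $x_n$ lies in one of the discs $D_{n,i}$, and we may take $x_{n,1}=x_n$. Since $(h_n(x_n)/\dt_n)^{1+\al_n}\asymp h_n(x_n)/\mu_n\to\ii$, the relations between $\ep_n$, $\dt_n$ and $|x_n|$ follow. Subtracting from \eqref{profile} its value at $x_n$ gives \eqref{p8} and \eqref{p16}. For the latter we use $r_n\asymp|x_n|\asymp|x_n-x_n'|$ and
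$$
(\mu_n+|x-x_n|)(\mu_n+|x-x_n'|)\asymp\mu_n|x_n|+|x-x_n|\,|x-x_n'|.
$$

In cases (II-a) and (III), \eqref{profile} shows that $|x_n|\leq Cr_n$ and that $v_n=v_n(x_n)+O(1)$ on $\p B_{r_n}$. On that circle $r_n^2\rho_n\asymp1$. Hence $r_n\asymp\dt_n$, and \eqref{pslow} follows. In case (III) the limit $w$ is radial, because its mass is less than $16\pi$ (see \cite{GM} and \cite[Proposition 2.1]{llty}). It is then strictly decreasing, so $x_n/\ep_n\to0$.

It remains to prove \eqref{p8s}. Let $\al_n\leq1$ in case (I), and put $s_n=\mu_n/\ep_n$. Lemma \ref{poh}, with $D=B_1$ at the core scale, gives $\lm_n(\ep_n)=8\pi+O(s_n)$. So $U_n'(\log\ep_n)\leq Cs_n$ by \eqref{Uode}. By concavity, \eqref{comp} and \eqref{moment},
$$
U_n(\log r_n)\leq U_n(\log\ep_n)+Cs_n\log\frac{r_n}{\ep_n}\leq2\log s_n+C.
$$
Now \eqref{comp} and Lemma \ref{ode} give $\lm_n-\lm_n(\ep_n)\leq Cs_n$. Thus $\lm_n=8\pi+O(s_n)$. In view of \eqref{ratio}, we can replace $r_n+|x|$ by $\mu_n+|x-x_n|$ in \eqref{profile}, which gives \eqref{p8s}.
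\end{proof}

\section{Optimal Harnack type inequalities}\label{sec5}

For $\al<1$, the logarithmic terms in $\Phi_\al$ come from the excess of the mass of a single peak over $8\pi$.

\begin{lemma}\label{excess}
In case {\rm(I)} of Theorem \ref{main} with $m=1$, put $s_n=\mu_{n,1}/\ep_n$. Then
$$
\lm_n(\ep_n)\geq8\pi+c\,s_n^2\log\frac1{s_n}-Cs_n\ep_n\qquad\text{for large }n.
$$
\end{lemma}

\begin{proof}
We use Lemma \ref{poh} at the core scale with $D=B_1$. Here $S=\{0\}$ by \eqref{balance}. Write $G_n=\widehat G_n+\log K_n(\ep_nz)$. By \eqref{gradw}, $\widehat G_n-\al_n\log(1+|z|^2)$ is a harmonic function whose gradient tends to $0$ in $B_1$. Therefore $cI\leq D^2\widehat G_n\leq CI$ in a fixed neighborhood of $0$, and outside it $f_n=O(s_n^2)$. The first identity in \eqref{P} gives $\nabla\widehat G_n(q_n)=O(s_n+\ep_n)$. The second one then gives
$$
\frac{\gamma_n(\gamma_n-8\pi)}{4\pi}\geq c\int_D|z-q_n|^2f_n-Cs_n(s_n+\ep_n).
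$$
By \eqref{Li} the last integral is comparable to $s_n^2\log(1/s_n)$.
\end{proof}

In the rest of this section $v_n\in C^2(B_1)$ satisfies only \eqref{eq} and \eqref{K}, with $0<\ep_n\leq1$ and $\al_n\to\al>0$. The points $x_n$ will be specified each time. We keep the notation $c_n=\inf_{B_1}v_n$, and we may assume $c_n>-\ii$. The concave function $U_n$ then extends continuously to $t=0$, and $c_n\leq U_n(0)$. The last bound in Lemma \ref{ode}, at an endpoint of $[-2,0]$, shows that $c_n\leq C$. If $x_n\to0$, Green's formula in $B_{1/2}(x_n)$ gives
\begin{equation}\label{G}
v_n(x_n)-c_n\geq\frac1{2\pi}\int_{B_{1/2}(x_n)}\log\frac1{2|y-x_n|}\,\rho_n(y)\,dy.
\end{equation}

\begin{lemma}\label{single}
Let $h_n(x_n)\to0$, $\mu_n:=\rho_n(x_n)^{-1/2}\ll h_n(x_n)$ and $L_n=\log(1/\mu_n)$. Assume that $v_n(x_n+\mu_ny)\leq v_n(x_n)+o(1)$ locally uniformly in $y$, and that
\begin{equation}\label{tight}
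v_n(x_n)-c_n\leq(4+o(1))L_n.
\end{equation}
Then, along a subsequence,
\begin{equation}\label{lower}
v_n(x_n)-c_n\geq4L_n-C.
\end{equation}
If moreover $h_n(x_n)\leq\mu_n^{3/4}$, then $|x_n|\ll\ep_n$ and, with $s_n=\mu_n/\ep_n$,
\begin{equation}\label{data}
U_n(\log\ep_n)=2\log s_n+O(1),\qquad\lm_n(\ep_n)\geq8\pi+c\,s_n^2\log\frac1{s_n}-C\mu_n^{1/4}.
\end{equation}
\end{lemma}

\begin{proof}
By the Harnack inequality and elliptic estimates, $v_n(x_n+\mu_ny)-v_n(x_n)$ converges locally uniformly to a solution of $-\D u=e^u$ in $\R^2$. The disc $B_{R\mu_n}(x_n)$ contributes $(\frac1{2\pi}\int_{B_R}e^u+o(1))L_n$ to \eqref{G}. By \eqref{tight} the mass of $u$ is finite, hence equal to $8\pi$.

Let $B'_n$ be the disc of center $x_n$ and radius $\mu_n^{1/4}$. On it the logarithm in \eqref{G} is at least $\frac14L_n-\log2$. So \eqref{tight} also gives
\begin{equation}\label{onlyone}
\int_{B_n'}\rho_n\to8\pi,\qquad\lim_{R\to\ii}\limsup_{n\to\ii}\int_{B_n'\setminus B_{R\mu_n}(x_n)}\rho_n=0.
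\end{equation}
Subtract from $v_n-c_n$ the Green potential, in $B_{1/2}(x_n)$, of the restriction of $\rho_n$ to $B_n'$. The difference is nonnegative and harmonic in $B_n'$, and at $x_n$ it is at most $5L_n$. Hence
\begin{equation}\label{gradloc}
\nabla v_n(x)=-\frac1{2\pi}\int_{B_n'}\frac{x-y}{|x-y|^2}\rho_n(y)\,dy+O(L_n\mu_n^{-1/4})\qquad\text{for }|x-x_n|\leq\tfrac12\mu_n^{1/4}.
\end{equation}

CASE 1: $h_n(x_n)>\mu_n^{3/4}$. Let $\tau_n=\frac14\mu_n^{3/4}$ and
$$
w_n(z)=v_n(x_n+\tau_nz)+2\log\tau_n+2\al_n\log h_n(x_n),\qquad z\in B_2.
$$
Theorem \ref{BML} applies, and $S=\{0\}$ by \eqref{onlyone}. By \eqref{gradloc}, $\nabla w_n$ is bounded on $\p B_1$. So \eqref{Li} and Lemma \ref{poh} hold with $D=B_1$. We put $D_n=B_{\tau_n}(x_n)$.

CASE 2: $h_n(x_n)\leq\mu_n^{3/4}$. Define $w_n$ by \eqref{resc} with $\tau_n=\mu_n^{1/2}$. It solves an equation of the form \eqref{eq}, \eqref{K}, with parameter $\ep_n/\tau_n\leq\mu_n^{1/4}$. By \eqref{onlyone}, $f_n\rightharpoonup8\pi\dt_0$. By Theorem \ref{BML}, $w_n\to-\ii$ locally uniformly in $\R^2\setminus\{0\}$. By \eqref{gradloc} its oscillation on $\p B_1$ is bounded. Thus Theorem \ref{main} applies to $w_n$, with $\beta=8\pi$. Case (III) is excluded by Theorem \ref{entire}. Case (II) would require $m=\al<1$, which is impossible. So we are in case (I) with $m=1$ and $q_1=0$. We put $D_n=B_{\ep_n}$.

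In both cases $\rho_n(y)\asymp\hat\mu_n^2(\hat\mu_n+|y-\hat x_n|)^{-4}$ in $D_n$, for some $\hat x_n$ and $\hat\mu_n$. For $R$ large, each of the discs $B_{R\mu_n}(x_n)$ and $B_{R\hat\mu_n}(\hat x_n)$ contains more than half of the mass of $D_n$, so they meet. Evaluating $\rho_n$ at a common point gives $\hat\mu_n\asymp\mu_n$, and then $|\hat x_n-x_n|\leq C\mu_n$. By Lemma \ref{poh} in Case 1, and by Lemma \ref{excess} in Case 2, we obtain
$$
\int_{D_n}\rho_n\geq8\pi-C\mu_n^{1/4},\qquad\text{while}\qquad\int_{D_n}\Big|\log\frac{|y-x_n|}{\mu_n}\Big|\rho_n(y)\,dy\leq C.
$$
Inserting these bounds in \eqref{G} gives \eqref{lower}. In Case 2 we have $|x_n|\ll\ep_n$ because $q_1=0$, and \eqref{data} follows from \eqref{comp} and Lemma \ref{excess}, applied to $w_n$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{harnack}]
\emph{Step 1: reduction of \eqref{H1} to a single peak.} Suppose that $\Phi_{\al_n}(M_n)+c_n\to+\ii$ for a sequence of solutions with $\al_n\to\al$. Since $c_n\leq C$, we have $M_n\to\ii$ and $\al\leq1$. Let $v_n(x_n)=M_n$ with $x_n\in\overline B_{1/2}$, and let $\dt_n^{2(1+\al_n)}=e^{-M_n}$. As $\Phi_{\al_n}(M_n)=(\frac{1-\al}{1+\al}+o(1))M_n$, we get $M_n+c_n\to+\ii$ and
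\begin{equation}\label{soft}
M_n-c_n\leq(4+o(1))\log\frac1{\dt_n}.
\end{equation}
The inequality of \cite{bls} forces $h_n(x_n)\to0$.

If $h_n(x_n)\leq C\dt_n$ along a subsequence, then $v_n(\dt_nz)-M_n$ converges to an entire solution of $-\D w=c(\ep_0^2+|z|^2)^\al e^w$, for some $\ep_0\geq0$. By \eqref{G} and \eqref{soft} its mass is at most $8\pi$. This contradicts Theorem \ref{entire}, since $\al>0$. Hence $\dt_n\ll h_n(x_n)$, and
$$
\mu_n=\rho_n(x_n)^{-1/2}\asymp\dt_n\Big(\frac{\dt_n}{h_n(x_n)}\Big)^{\al_n}\ll\dt_n.
$$
So Lemma \ref{single} applies. Comparing \eqref{lower} with \eqref{soft}, we find $\dt_n=\mu_n^{1+o(1)}$, and therefore $h_n(x_n)=\mu_n^{1+o(1)}$. Thus \eqref{data} holds.

In Steps 2 and 3 we drop the index $n$ (also from $\al_n$), and we put $T=\log(1/\ep)$ and $d=1-\al$. We have $s\to0$, $\mu^{1/4}T\to0$ and
\begin{equation}\label{MT}
M=2\log\frac1s+2(1+\al)T+O(1)\asymp T.
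\end{equation}
By \eqref{data} and \eqref{Uode}, for a suitable constant $C_1$,
\begin{equation}\label{init}
U(-T)=2\log s+O(1),\qquad U'(-T)\leq-2d-c\,s^2\log\frac1s+C_1\mu^{1/4}.
\end{equation}

\emph{Step 2: the case $d\geq0$.} For $t\in[0,T]$ let
\begin{equation}\label{Y}
Y(t)=U(-T)-U(t-T)-2dt+C_1\mu^{1/4}t.
\end{equation}
Then $Y(0)=0$, $Y'(0)\geq cs^2\log\frac1s$ and $Y''\geq cs^2e^{-2dt-Y}$. In particular $Y$ is convex and increasing. We claim that
\begin{equation}\label{YQ}
e^{Y(T)}\geq c\,s^2Q_\al(T).
\end{equation}
First, $Y(T)\geq cs^2T\log\frac1s$. This is at least $cs^2T\log T$ if $s\leq T^{-1/4}$, and at least $cT^{1/2}$ otherwise. In both cases $e^{Y(T)}\geq cs^2T\log T$. Second, $Y(T)\geq2Y(T/2)$ by convexity, whence
$$
e^{Y(T)}\geq Y(T/2)\,e^{Y(T/2)}\geq cs^2\int_0^{T/2}\Big(\frac T2-u\Big)e^{-2du}\,du\geq\frac{c\,s^2T^2}{1+dT}.
$$
This proves \eqref{YQ}. Since $Y(T)\geq0$ and $\frac{2\al}{1+\al}\leq1$, we deduce from \eqref{MT}--\eqref{YQ} that
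\begin{align*}
\frac{1-\al}{1+\al}M+U(0)&=-\frac{2\al}{1+\al}\log\frac1{s^2}-Y(T)+O(1)\\
&\leq-\frac{2\al}{1+\al}\log Q_\al(T)+C.
\end{align*}
As $Q_\al(T)\asymp Q_\al(M)$ and $\inf v\leq U(0)$, we have reached a contradiction.

\emph{Step 3: the case $d<0$.} Let $t_*$ be the maximum point of $U$ on $[-T,0]$. If $t_*\leq-T/2$, then $e^{U(0)}\leq CT^{-2}$ by Lemma \ref{ode}. Otherwise the same lemma gives $e^{U(-T)}\leq CT^{-2}$, and $0\leq U'(-T)\leq2|d|+T^{-1}$ by \eqref{init}. By \eqref{Uode}, $\frac12(U')^2+ae^U$ is nonincreasing on $[-T,t_*]$. Hence
$$
ae^{U(0)}\leq ae^{U(t_*)}\leq\tfrac12U'(-T)^2+ae^{U(-T)}\leq C\Big(|d|+\frac1T\Big)^2.
$$
In both cases $U(0)\leq-\Phi_\al(M)+C$, again a contradiction. This proves \eqref{H1}.

\emph{Step 4: the proof of \eqref{H2}.} Let $x_n$ maximize $u_n=v_n+4\al_n\log h_n$ in $\overline B_{1/2}$, and suppose that $u_n(x_n)+c_n\to+\ii$. Then $u_n(x_n)\to+\ii$, and $h_n(x_n)\to0$ by \cite{bls}. With $\mu_n=\rho_n(x_n)^{-1/2}$ we have
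$$
\Big(\frac{h_n(x_n)}{\mu_n}\Big)^2\asymp h_n(x_n)^{2+2\al_n}e^{v_n(x_n)}=h_n(x_n)^{2-2\al_n}e^{u_n(x_n)}.
$$
If this were bounded along a subsequence, then $\al_n<1$ and $u_n(x_n)\leq\frac{1-\al_n}{1+\al_n}v_n(x_n)+C$, against \eqref{H1}. So $\mu_n\ll h_n(x_n)$. The maximality of $u_n(x_n)$ gives $v_n(x_n+\mu_ny)\leq v_n(x_n)+o(1)$ locally uniformly. Moreover
$$
v_n(x_n)-c_n-4L_n=-\big(u_n(x_n)+c_n\big)+O(1)\to-\ii.
$$
Thus Lemma \ref{single} applies, and \eqref{lower} gives a contradiction.

\emph{Step 5: optimality.} Let $w$ be the radial solution of \eqref{planar} with $w(0)=-2\log s$. It is decreasing. By the Pohozaev identity, its mass $\gamma$ in any disc $B_r$ satisfies $\gamma(\gamma-8\pi)\leq8\pi\al\gamma$, so it is bounded. As $s\to0$, with $\al\in[\al_*,\al^*]$, Theorem \ref{BML} and Lemma \ref{poh} apply with $S=\{0\}$, $D=B_1$ and $G=\al\log(1+|z|^2)+\text{const}$. Therefore $w=2\log s+O(1)$ on $\p B_1$, and the mass in $B_1$ exceeds $8\pi$ by an amount comparable to $s^2\log\frac1s$.

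Let $\ep=e^{-T}$ and $v(x)=w(x/\ep)+2(1+\al)T$. Then $M=2\log\frac1s+2(1+\al)T$ and $\inf_{B_1}v=U(0)$. Let $d=1-\al$, and define $Y$ by \eqref{Y} without the last term. We have $0\leq Y'(0)\leq Cs^2\log\frac1s$. Hence $Y\geq0$ and $0\leq Y''\leq Cs^2e^{-2dt}$, so that
$$
0\leq Y(T)\leq Cs^2T\log\frac1s+Cs^2\int_0^T(T-u)e^{-2du}\,du.
$$
The integral is at most $CT^2/(1+dT)$ if $d\geq0$, and at most $Ce^{2|d|T}(|d|+1/T)^{-2}$ if $d<0$. We choose
$$
s=Q_\al(T)^{-1/2}\quad\text{if }d\geq0,\qquad\qquad s=e^{-|d|T}\Big(|d|+\frac1T\Big)\leq\frac1T\quad\text{if }d<0.
$$
Then $Y(T)\leq C$, that is, $\inf_{B_1}v=2\log s-2dT+O(1)$. Also $M\asymp T$, and $M$ is continuous in $T$, so it takes all large values. Substitution shows that both $\Phi_\al(M)+\inf v$ and $v(0)+4\al\log\ep+\inf v$ are bounded.
\end{proof}

\section{The proof of Theorem \ref{exist}}\label{sec6}

The following proposition is proved in the Appendix. Its first part replaces a Dirac mass $8\pi m\dt_0$ by $m$ peaks at the core scale.

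\begin{proposition}\label{glue}
Let $\al>0$, let $m\geq0$ be an integer and $\kappa=1+\al-2m$. There is $\theta\in(0,1)$ such that the following statements hold as $\ep\to0^+$.

{\rm(A)} Let $\kappa>0$, and let $W$ solve $-\D W=|x|^{2\kappa-2}e^W$ in $\R^2$. Assume that either $W$ is given by \eqref{PT} with $\zeta=0$, or $\kappa\in\N$ and $W$ is smooth. If $m\geq1$, assume also that $W(\bar x)=W(x)$. Then there are solutions of
$$
-\D v_\ep=\rho_\ep=(\ep^2+|x|^2)^\al K_\ep e^{v_\ep}\quad\text{in }\R^2,\qquad\|K_\ep-1\|_{C^1(\R^2)}\to0,
$$
such that $v_\ep=W-4m\log|x|$ for $|x|\geq\ep^\theta$, and $\ep^2\rho_\ep(\ep\,\cdot)\rightharpoonup8\pi\sum_{i=1}^m\dt_{q_i}$ with distinct $q_i$.

{\rm(B)} Let $1\leq m<1+\al$ and $R=\ep^{\theta-1}$. Then there are solutions $w_\ep$ of $-\D w=(1+|z|^2)^\al e^w$ in $B_R$ such that $-\D w_\ep\rightharpoonup8\pi\sum_{i=1}^m\dt_{q_i}$ with distinct $q_i$ and, for a fixed $R_0$,
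$$
w_\ep(z)=2(1+|\kappa|)\log\ep-4m\log|z|+O(1)\qquad\text{for }R_0\leq|z|<R.
$$
\end{proposition}

\begin{proof}[The proof of Theorem \ref{exist}]
CASE (III). Take $v_n(x)=w(x/\ep_n)-2(1+\al)\log\ep_n$, where $w$ solves \eqref{planar} with mass $\beta$. Conditions \eqref{blow} and \eqref{osc} follow from Theorem \ref{entire}.

CASE (I). In (B) take $v(x)=w_\ep(Rx/2)+2(1+\al)\log(R/2)$, which solves \eqref{eq} with parameter $2/R$ and $K\equiv1$. Away from the origin
$$
v=2\log(\ep^{1+|\kappa|}R^\kappa)-4m\log|x|+O(1)\to-\ii,
$$
and the mass of $w_\ep$ outside $B_{R_0}$ is $O(\ep^2|\log\ep|)$. This gives (I) with $\lm_\ii=\beta=8\pi m$.

In (A), the divergence theorem gives
\begin{equation}\label{flux}
\int_{B_r}\rho_\ep=8\pi m+\int_{B_r}|x|^{2\kappa-2}e^W\qquad\text{for }r\geq\ep^\theta.
\end{equation}
If $m\geq1$ and $W$ is a fixed radial solution, the restrictions of $v_\ep$ to $B_1$ therefore give (I) with $\lm_\ii>\beta$.

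CASE (II). Let $W_n$ be given by \eqref{PT}, with $(p,\zeta)=(n,0)$ for (II-a) and $(p,\zeta)=(n^2,n)$ for (II-b). For each $n$ apply (A) to $W_n$, and choose $\ep_n$ so small that $\ep_n^\theta\leq n^{-1-1/\kappa}$ and $\|K_{\ep_n}-1\|_{C^1}\leq1/n$. By \eqref{flux} and the explicit form of $W_n$, conditions \eqref{par}--\eqref{osc} hold. The scale $n^{-1/\kappa}$ is active, has $\beta_-=8\pi m$, and is of the required type.

For the last assertion we use Liouville's formula, as X.~Chen \cite{Ch} did for the regular equation. Let $P$ be a polynomial of degree $k\geq1$ with simple zeros $z_j\neq0$. Choose a polynomial $Q$ with $z_je^{Q(z_j)}=P'(z_j)$ for all $j$. Let $\varphi$ be a primitive of the entire function $(ze^Q-P')/P$, and put $F=Pe^\varphi$. Then $F$ has exactly $k$ zeros, and $F'=ze^{Q+\varphi}$. With $F_n(x)=t_nF(nx)$, the function
$$
W_n=\log\frac{8|F_n'|^2}{|x|^2(1+|F_n|^2)^2}
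$$
is smooth and solves $-\D W_n=|x|^2e^{W_n}$ in $\R^2$. For fixed $n$ and $t_n\to\ii$, its mass concentrates at the zeros of $F_n$, with weight $8\pi$ at each. So if $t_n\to\ii$ fast enough, the mass in $B_1$ tends to $8\pi k$, and $W_n\leq-n$ in $B_1\setminus B_{n^{-1/2}}$. Now apply (A) to $W_n$, with $\al=1$, $m=0$ and $\ep_n$ small enough.
\end{proof}

\begin{remark}
Formula \eqref{p8s} can fail if $\al_n>1$. Take the examples of type (II-a) with $m=1$, whose mass tends to $8\pi\al$, and let $\al\downarrow1$ along a diagonal sequence. If $\al_n$ decreases slowly enough, then $\lm_n\to8\pi$ and $(\lm_n-8\pi)\log(\ep_n/\mu_n)\to\ii$. The right hand sides of \eqref{p8} and \eqref{p8s} then differ by an unbounded amount on $\p B_{\ep_n}$.
\end{remark}

\section{Appendix: the proof of Proposition \ref{glue}}

We use a finite dimensional reduction in the manner of \cite{dkm,egp}; see \cite{lly} for a related construction with collapsing Dirac sources. No boundary condition is imposed here, which makes the linear theory short. If $m=0$, all sums below are empty and there is no reduced problem to solve.

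\subsection{The limiting configuration}
Let $V=(1+|z|^2)^\al$ and
$$
\mathcal E(z_1,\dots,z_m)=\sum_i\log V(z_i)-4\sum_{i<j}\log|z_i-z_j|.
$$
We choose a symmetry group and a real linear space $\mathcal Z$ of symmetric configurations, on which $\mathcal E$ has a nondegenerate critical point $\mathbf q$.

In (A) the group is generated by $z\mapsto\bar z$, and $\mathcal Z=\R^m$. In the variables $z_i=\tan\vartheta_i$, with $-\frac\pi2<\vartheta_1<\dots<\vartheta_m<\frac\pi2$, we have
$$
\mathcal E=-2(1+\kappa)\sum_i\log\cos\vartheta_i-4\sum_{i<j}\log\sin(\vartheta_j-\vartheta_i).
$$
This function has positive definite Hessian and tends to $+\ii$ at the boundary. We let $\mathbf q$ be its minimum point.

In (B) the group is generated by $z\mapsto\bar z$ and by the rotation of angle $2\pi/m$, and $\mathcal Z=\{(pe^{2\pi\sqrt{-1}j/m})_{j=1}^m:p\in\R\}$. On this line
$$
\mathcal E=m\al\log(1+p^2)-2m(m-1)\log|p|+\text{const},
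$$
which has a nondegenerate minimum at $p=(\frac{m-1}{1+\al-m})^{1/2}$.

From now on $\mathbf z=(z_i)$ ranges in a small closed ball of $\mathcal Z$ centered at $\mathbf q$, and all estimates are uniform in $\mathbf z$. We fix $R_0$ such that $z_i\in B_{R_0/2}$ for all $i$.

\subsection{The approximate solution}
In (A) let $k=\kappa$, $c_0=e^{W(0)}$ and $g=W-W(0)$. In (B) let $k=1+|\kappa|$, $c_0=1$ and $g=0$. In both cases put
$$
s=\ep^k,\qquad\eta=\min\{1,k\},\qquad\theta=\frac\eta{8k+4},\qquad R=\ep^{\theta-1}.
$$
Let $\chi$ be a smooth radial function, equal to $0$ in $B_{R_0}$ and to $1$ outside $B_{2R_0}$. Define
$$
w^0(z)=\log(c_0s^2)-2\sum_i\log(s_i^2+|z-z_i|^2)+\chi(z)g(\ep z),
$$
where
$$
8s_i^2=c_0s^2V(z_i)\prod_{j\neq i}|z_i-z_j|^{-4}.
$$
We also set
$$
y_i=\frac{z-z_i}{s_i},\qquad\Theta_i=\frac{8s_i^2}{(s_i^2+|z-z_i|^2)^2},\qquad Z_i=\frac{y_i}{1+|y_i|^2},\qquad\|f\|_*=\sup_{B_R}\omega^2|f|.
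$$
Here $\omega=s+\min_i|z-z_i|$ if $m\geq1$, and $\omega=1+|z|$ if $m=0$. We claim that
\begin{equation}\label{err}
\|\D w^0+Ve^{w^0}\|_*\leq C\ep^\eta,\qquad\Big\|Ve^{w^0}-\sum_i\Theta_i\Big\|_*\leq C\ep^{2k\theta},\qquad\|Ve^{w^0}\|_*\leq C.
\end{equation}

Indeed, $-\D w^0=\sum_i\Theta_i-\D(\chi g(\ep\,\cdot))$. Near $z_i$ we have $Ve^{w^0}=\Theta_i(1+O(\omega))$ and $\omega^3\Theta_i\leq Cs$. Away from $z_i$ we have $\omega^2\Theta_i\leq Cs^2$. In the rest of $B_{2R_0}$ we have $Ve^{w^0}=O(s^2)$ and $\D(\chi g(\ep\,\cdot))=O(\ep^\eta)$. Finally, for $2R_0\leq|z|\leq R$,
$$
Ve^{w^0}=c_0s^2|z|^{2\kappa-2}e^{g(\ep z)}\big(1+O(|z|^{-1})\big).
$$
In (B) this is $O(\ep^2\omega^{-2})$. In (A) the main term equals $-\D(g(\ep\,\cdot))$ and is $O(\ep^{2\kappa\theta}\omega^{-2})$, while the remainder is $O(\ep^{\min\{1,2\kappa\}}\omega^{-2})$. This proves \eqref{err}.

\subsection{The linear problem}
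Let $\mathcal L=-\D-\sum_i\Theta_i$.

\begin{lemma}\label{linear}
For small $\ep$ there is a linear map $f\mapsto(\phi,t_1,\dots,t_m)$, from $C(\overline B_R)$ to $C(\overline B_R)\times(\R^2)^m$, such that
$$
\mathcal L\phi=f-\sum_i\Theta_i\,t_i\cdot Z_i\quad\text{in }B_R,\qquad\|\phi\|_\ii+\sum_i|t_i|\leq C|\log\ep|^3\|f\|_*.
$$
It respects the symmetries, and $(\phi,t_1,\dots,t_m)$ is continuous in $(f,\mathbf z)$.
\end{lemma}

\begin{proof}
Let $\|f\|_*=1$. Put $u=-\frac1{2\pi}\int_{B_R}\log|\cdot-\xi|f(\xi)\,d\xi$ in $B_R$, and $u=0$ outside. Then $|u|\leq C|\log\ep|^2$ and $\mathcal Lu=f-\sum_i\Theta_iu$ in $B_R$. For each $i$ we solve
$$
(-\D-\Theta_i)\psi_i=\Theta_i(u-t_i\cdot Z_i)\quad\text{in }\R^2,\qquad\psi_i=t_i'\log(1+|y_i|^2)+\hat\psi_i.
$$
After stereographic projection in the variable $y_i$, this equation becomes
$$
-(\D_{S^2}+2)\hat\psi_i=2\Big(u-t_i\cdot Z_i+t_i'\big(\tfrac12+\log(1+|y_i|^2)\big)\Big).
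$$
The kernel of $\D_{S^2}+2$ is spanned by the two components of $Z_i$ and by $\frac{1-|y_i|^2}{1+|y_i|^2}$. The function $\frac12+\log(1+|y_i|^2)$ belongs to $L^2(S^2)$. It is orthogonal to the first two of these functions, but not to the third. So there is a unique choice of $t_i\in\R^2$ and $t_i'\in\R$ for which the equation is solvable. We take $\hat\psi_i$ orthogonal to the kernel. Since $H^2(S^2)\subset L^\ii$, we get $|t_i|+|t_i'|+\|\hat\psi_i\|_\ii\leq C\|u\|_\ii$. Hence $|\psi_i|\leq C|\log\ep|^3$ in $B_R$. By interior estimates, $\nabla\psi_i$ satisfies the same bound near $z_j$ for $j\neq i$.

Now let $\nu_i=\sum_{j\neq i}\psi_j(z_i)$ and
$$
\phi=u+\sum_i\Big(\psi_i-\frac{2\nu_i}{1+|y_i|^2}\Big).
$$
Since $(-\D-\Theta_i)\frac2{1+|y_i|^2}=-\Theta_i$, we find
$$
\mathcal L\phi=f-\sum_i\Theta_i\,t_i\cdot Z_i+\sum_i\Theta_i\Big[\nu_i-\sum_{j\neq i}\Big(\psi_j-\frac{2\nu_j}{1+|y_j|^2}\Big)\Big].
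$$
The bracket is at most $C|\log\ep|^3\min\{1,s+|z-z_i|\}$ in modulus. So the last sum has $\|\cdot\|_*$ norm at most $Cs|\log\ep|^3$, and a Neumann series removes it. Each step of the construction commutes with the symmetries and depends continuously on the data.
\end{proof}

\subsection{The nonlinear problem}
We apply Lemma \ref{linear} with
$$
f=\D w^0+Ve^{w^0}+\Big(Ve^{w^0}-\sum_i\Theta_i\Big)\phi+Ve^{w^0}(e^\phi-1-\phi).
$$
By \eqref{err}, for small $\ep$ this defines a contraction of the ball $\|\phi\|_\ii\leq\ep^{\eta/2}$. Its fixed point is continuous in $\mathbf z$, and it is symmetric if $m\geq1$. The function $w=w^0+\phi$ satisfies
\begin{equation}\label{red}
-\D w=Ve^w-\sum_i\Theta_i\,t_i\cdot Z_i\quad\text{in }B_R,\qquad|t_i|\leq\ep^{\eta/2}.
\end{equation}
Moreover $|\D\phi|\leq C\ep^{\eta/2}\omega^{-2}$, so that $|\nabla\phi|\leq C\ep^{\eta/2}\omega^{-1}$ in $B_{R_0}$.

Multiply \eqref{red} by $\nabla w$ and integrate over a small fixed disc $D$ centered at $z_i$. Let $\varphi_i=-4\sum_{j\neq i}\log|z-z_j|$. On $\p D$, $\nabla w$ converges to the gradient of $-4\log|z-z_i|+\varphi_i$. Denoting by $\mathbf n$ the outer normal, we get
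\begin{align*}
\int_D(-\D w)\nabla w&=\int_{\p D}\Big(\tfrac12|\nabla w|^2\mathbf n-\p_{\mathbf n}w\,\nabla w\Big)=8\pi\nabla\varphi_i(z_i)+o(1),\\
\int_DVe^w\nabla w&=\int_{\p D}Ve^w\mathbf n-\int_DVe^w\nabla\log V=-8\pi\nabla\log V(z_i)+o(1).
\end{align*}
In $D$ we have $s_i\nabla w=-4Z_i+o(1)$. Hence, for a universal constant $c_*>0$,
$$
\int_D\Theta_i(t_i\cdot Z_i)\nabla w=-\frac{c_*t_i+o(|t_i|)}{s_i}.
$$
The terms with $j\neq i$ contribute $o(1)$. Altogether, uniformly in $\mathbf z$,
$$
c_*\,\frac{t_i}{s_i}=8\pi\nabla_{z_i}\mathcal E(\mathbf z)+o(1).
$$
By symmetry, $(t_i/s_i)_i$ and $\nabla\mathcal E(\mathbf z)$ belong to $\mathcal Z$. Since $\mathbf q$ is a nondegenerate critical point, the Brouwer degree gives $\mathbf z_\ep\to\mathbf q$ at which all the $t_i$ vanish. Then $-\D w=Ve^w$ in $B_R$, and $Ve^w\rightharpoonup8\pi\sum_i\dt_{q_i}$. This proves (B).

\subsection{The end of the proof of (A)}
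Let $v(x)=w(x/\ep)-2(1+\al)\log\ep$ and $v_0=W-4m\log|x|$. Then $v$ solves the equation in (A) in $B_{\ep^\theta}$, with $K_\ep=1$, and $-\D v_0=|x|^{2\al}e^{v_0}$ away from $0$. For $\frac18\ep^\theta\leq|x|<\ep^\theta$, the definition of $w^0$ gives
$$
v-v_0=O(\ep/|x|)+\phi(x/\ep)=O(\ep^{\eta/2}).
$$
Interior estimates for the equation of $v-v_0$, in the variable $x/\ep^\theta$, yield
$$
|\nabla^j(v-v_0)|\leq C\ep^{\eta/2-j\theta}\qquad\text{for }j\leq3\text{ and }\tfrac14\ep^\theta\leq|x|\leq\tfrac12\ep^\theta.
$$
Let $\tilde\chi$ be a smooth function, equal to $1$ in $B_{1/4}$ and to $0$ outside $B_{1/2}$. Define
$$
v_\ep=\tilde\chi(x/\ep^\theta)\,v+\big(1-\tilde\chi(x/\ep^\theta)\big)v_0,\qquad K_\ep=\frac{-\D v_\ep}{(\ep^2+|x|^2)^\al e^{v_\ep}}.
$$
Inside the transition annulus $K_\ep=1$. On the annulus $|x|^{2\al}e^{v_0}\asymp\ep^{(2\kappa-2)\theta}$, so that
$$
|K_\ep-1|+|\nabla K_\ep|\leq C\ep^{\eta/2-(2\kappa+1)\theta}=C\ep^{\eta/4}.
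$$
Outside it $K_\ep=(1+\ep^2/|x|^2)^{-\al}$, and $|K_\ep-1|+|\nabla K_\ep|\leq C\ep^{2-3\theta}$. This proves (A).\hfill$\square$

\begin{thebibliography}{99}

\bibitem{BC} D. Bartolucci, P. Cosentino, \emph{Sharp Harnack-type inequalities for conformal metrics on Riemann surfaces with positive Gaussian curvature and conical singularities}, arXiv:2611.41616.

\bibitem{BCW0} D. Bartolucci, P. Cosentino, L. Wu, \emph{A Harnack-type inequality for a perturbed singular Liouville equation}, arXiv:2601.13212.

\bibitem{BCW1} D. Bartolucci, P. Cosentino, L. Wu, \emph{Onsager's mean field theory of vortex flows with singular sources: blow-up and concentration without quantization}, arXiv:2601.13192.

\bibitem{BCW2} D. Bartolucci, P. Cosentino, L. Wu, \emph{Blow up and concentration without quantization: sharp Harnack type inequalities}, arXiv:2607.24346.

\bibitem{bt} D. Bartolucci, G. Tarantello, \emph{Liouville type equations with singular data and their applications to periodic multivortices for the electroweak theory}, Comm. Math. Phys. 229 (2002), 3--47.

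\bibitem{bt2} D. Bartolucci, G. Tarantello, \emph{Asymptotic blow-up analysis for singular Liouville type equations with applications}, J. Differential Equations 262 (2017), 3887--3931.

\bibitem{bls} H. Brezis, Y.Y. Li, I. Shafrir, \emph{A sup+inf inequality for some nonlinear elliptic equations involving exponential nonlinearities}, J. Funct. Anal. 115 (1993), 344--358.

\bibitem{bm} H. Brezis, F. Merle, \emph{Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial Differential Equations 16 (1991), 1223--1253.

\bibitem{CL} C.C. Chen, C.S. Lin, \emph{A sharp sup+inf inequality for a nonlinear elliptic equation in $\R^2$}, Comm. Anal. Geom. 6 (1998), 1--19.

\bibitem{cl1} W. Chen, C. Li, \emph{Classification of solutions of some nonlinear elliptic equations}, Duke Math. J. 63 (1991), 615--622.

\bibitem{cl2} W. Chen, C. Li, \emph{Qualitative properties of solutions to some nonlinear elliptic equations in $\R^2$}, Duke Math. J. 71 (1993), 427--439.

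\bibitem{Ch} X. Chen, \emph{Remarks on the existence of branch bubbles on the blowup analysis of equation $-\Delta u=e^{2u}$ in dimension two}, Comm. Anal. Geom. 7 (1999), 295--302.

\bibitem{dkm} M. del Pino, M. Kowalczyk, M. Musso, \emph{Singular limits in Liouville-type equations}, Calc. Var. Partial Differential Equations 24 (2005), 47--81.

\bibitem{egp} P. Esposito, M. Grossi, A. Pistoia, \emph{On the existence of blowing-up solutions for a mean field equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 22 (2005), 227--257.

\bibitem{GM} C. Gui, A. Moradifam, \emph{The sphere covering inequality and its applications}, Invent. Math. 214 (2018), 1169--1204.

\bibitem{KL} T.J. Kuo, C.S. Lin, \emph{Estimates of the mean field equations with integer singular sources: non-simple blowup}, J. Differential Geom. 103 (2016), 377--424.

\bibitem{llty} Y. Lee, C.S. Lin, G. Tarantello, W. Yang, \emph{Sharp estimates for solutions of mean field equations with collapsing singularity}, Comm. Partial Differential Equations 42 (2017), 1549--1597; arXiv:1702.07854.

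\bibitem{lly} Y. Lee, C.S. Lin, W. Yang, \emph{Existence of bubbling solutions without mass concentration}, arXiv:1807.04432.

\bibitem{yy} Y.Y. Li, \emph{Harnack type inequality: the method of moving planes}, Comm. Math. Phys. 200 (1999), 421--444.

\bibitem{ls} Y.Y. Li, I. Shafrir, \emph{Blow-up analysis for solutions of $-\Delta u=Ve^u$ in dimension two}, Indiana Univ. Math. J. 43 (1994), 1255--1270.

\bibitem{pt} J. Prajapat, G. Tarantello, \emph{On a class of elliptic problems in $\R^2$: symmetry and uniqueness results}, Proc. Roy. Soc. Edinburgh Sect. A 131 (2001), 967--985.

\bibitem{S} I. Shafrir, \emph{A sup+inf inequality for the equation $-\Delta u=Ve^u$}, C. R. Acad. Sci. Paris S\'er. I Math. 315 (1992), 159--164.

\bibitem{T} G. Tarantello, \emph{On the blow-up analysis at collapsing poles for solutions of singular Liouville type equations}, arXiv:2206.15309.

\end{thebibliography}

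\end{document}
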